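\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\diff}{\operatorname{diff}}

\title{A short proof that automatic words have automatic winning shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
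  \noindent
  Let $\cS$ be an abstract numeration system in which a finite automaton recognizes addition. Peltomäki and Salo
  proved that if an $\cS$-automatic word has sublinear factor complexity, then the winning shift of its orbit closure
  is described by a finite automaton. Their proof depends on Cassaigne's theorem on the first differences of the factor
  complexity. We give a short proof that takes for granted only the closure properties of regular languages. It
  consists of one first-order formula and one counting argument. A separate pumping argument shows that the assumption
  on factor complexity is always satisfied, which answers a question of Peltomäki and Salo.

  \medskip
  \noindent{\footnotesize\emph{Keywords}: winning shift, abstract numeration system, automatic sequence, factor
  complexity, right special factor}
\end{abstract}

\section{Introduction}
Fix a finite alphabet $A$, a set $X$ of infinite words over $A$, and a \emph{choice sequence} $\by \in \N^\N$. Two
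players spell an infinite word in rounds $n = 0, 1, \ldots$ In round $n$, Alice offers a set of exactly $\by[n] + 1$
letters, and Bob appends one of them to the word. Alice's goal is that the outcome lies in $X$. The choice sequences
for which she can guarantee this form the set $W(X)$. For instance, let $X = \{010^\omega, 10^\omega\}$. Then
$10^\omega \in W(X)$, since Alice can follow Bob's first letter with the opposite letter and then with zeros. On the
other hand, $010^\omega \notin W(X)$, since the first letter of a word in $X$ determines the second.

The game is due to Salo and Törmä \cite{ST}, and $W(X)$ is called the \emph{winning shift} of $X$ when $X$ is a
subshift. Peltomäki and Salo \cite{PS} considered subshifts generated by automatic words. Their main result
\cite[Thm.~6.2]{PS} says that if $\cS$ is an addable numeration system and $X$ is generated by an $\cS$-automatic word
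of sublinear factor complexity, then $W(X)$ is $\cS$-codable. This is a conjunction of two claims: the words of $W(X)$
with any given sum are recognized by an automaton, and the sums of the words of $W(X)$ are bounded.

In \cite{PS}, the first claim is obtained by describing Alice's strategies in first-order logic. The formulas are
written out for three branchings over a binary alphabet, and the general case is outlined. The second claim is deduced
from Cassaigne's theorem that a word of sublinear factor complexity has boundedly many right special factors of each
length \cite{Cas}, \cite[Thm.~4.9.3]{CN}. That theorem carries the combinatorial difficulty. Cassaigne proved it by a
study of paths in Rauzy graphs, and Espinoza \cite[Sect.~11.1]{Esp} later derived it for minimal subshifts from an
$S$-adic structure theorem. Recently Bell \cite[Thm.~1.1]{Bell} gave an elementary bound for the dimension of
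extendable boxes. In terms of the game, this covers the strategies in which Alice ignores Bob's moves, but not adaptive
strategies like the one in the example above.

The purpose of this paper is to prove the theorem of Peltomäki and Salo briefly and from first principles. We keep
their division into two claims. For the first claim, we also keep their idea of quantifying over one position for each
play. It is enough to say where the plays first differ, so a one-line formula handles all alphabets and all numbers of
branchings. The main simplification concerns the second claim, where the three-paragraph proof of
Lemma~\ref{lem:special} replaces the appeal to Cassaigne's theorem.

The device of counting windows around a ``final'' occurrence of a word, which we use in that lemma, is adapted from
Cassaigne, Frid, Puzynina, and Zamboni \cite[Sect.~3]{CFPZ}. They apply it to another problem, and they take
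Cassaigne's theorem as an input. Our observation is that the device proves the bound on right special factors itself.
Such a factor always has an occurrence to which the device applies, and it suffices to start from one good length,
found by averaging.

The proof occupies Sections \ref{sec:weak} and \ref{sec:codable}. Section~\ref{sec:complexity}, which the proof does
not use, removes the assumption on factor complexity.

\section{Preliminaries}
We follow the terminology of \cite{PS}. Words are indexed from $0$, and $\bx[i,j] = \bx[i] \dotsm \bx[j]$. The number
of factors of length $n$ of a word $\bx \in A^\N$ is denoted by $\rho(n)$. The word $\bx$ has \emph{sublinear factor
complexity} if there is a constant $C \geq 1$ such that $\rho(n) \leq Cn$ for all $n \geq 1$. A factor is \emph{right
special} if it is followed in $\bx$ by at least two different letters. A positive integer $p$ is a \emph{period} of a
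finite word $u$ if $u[i] = u[i+p]$ whenever both sides are defined. The subshift $X$ \emph{generated} by $\bx$ is the
closure of the set of suffixes of $\bx$. Thus every suffix of $\bx$ is in $X$, and every finite factor of a word in $X$
occurs in $\bx$.

An \emph{abstract numeration system} (ANS) $\cS$ is an infinite language $L$ over a finite alphabet, ordered in type
$\omega$. The order need not be the radix order. We write $\rep\colon \N \to L$ for the increasing bijection. A tuple
of integers is represented by padding the representations of its components on the left with a new symbol $\#$ up to
the length of the longest one, and reading them in parallel. A subset of $\N^d$ is \emph{$\cS$-recognizable} if the
representations of its elements form a regular language. The system $\cS$ is \emph{addable} if
$\{(m, n, m+n) : m, n \in \N\}$ is $\cS$-recognizable. A word $\bx$ is \emph{$\cS$-automatic} if a finite automaton
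with output computes $\bx[n]$ from $\rep(n)$.

When $\by \in \N^\N$ has finite sum $d$, we let $\nu(\by) \in \N^d$ be the nondecreasing vector that lists each
position $n$ exactly $\by[n]$ times. For example, $\nu(02010^\omega) = (1, 1, 3)$.

\begin{definition}
  A set $Y \subseteq \N^\N$ is \emph{weakly $\cS$-codable} if $\{\nu(\by) : \by \in Y, \sum \by = d\}$ is
  $\cS$-recognizable for every $d \geq 1$. The \emph{coding dimension} of $Y$ is the supremum of $\sum \by$ over all
  $\by \in Y$. If $Y$ is weakly $\cS$-codable and its coding dimension is finite, then $Y$ is \emph{$\cS$-codable}.
\end{definition}

Our only external tool is the standard translation of logic into automata; see \cite{BHMV,KN} and
\cite[Sect.~7]{CCS}. We recall why it holds in this generality.

\begin{proposition}\label{prp:logic}
  Let $\cS$ be an addable ANS and $\bx$ an $\cS$-automatic word. Every subset of $\N^d$ defined by a first-order
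  formula in $+$, $<$, $=$, and the predicates $\bx[n] = a$, $a \in A$, is $\cS$-recognizable.
\end{proposition}
\begin{proof}
  An existential quantifier erases one component and then the leading columns that consist only of $\#$, and this
  preserves regularity. In particular, $L$ is regular, being a projection of the addition relation. Hence equality and
  the predicates $\bx[n] = a$ are recognizable, and introducing or permuting variables preserves recognizability. The
  connectives are Boolean operations within the regular language $\rep(\N^d)$, and $<$ is definable from $+$.
\end{proof}

\section{Weakly \texorpdfstring{$\cS$}{S}-codable Winning Shifts}\label{sec:weak}
In this section, we show that the choice sequences of a given sum in $W(X)$ are first-order definable. The formula
\begin{equation*}
  \diff(i, i', n) = \bigl(\bx[i+n] \neq \bx[i'+n] \land \forall t < n\colon \bx[i+t] = \bx[i'+t]\bigr)
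\end{equation*}
says that the suffixes of $\bx$ starting at $i$ and $i'$ first differ at position $n$.

Let $v = (v_1, \ldots, v_k)$ be a nonempty tuple of positive integers, and put
$B = \prod_{j=1}^k \{0, \ldots, v_j\}$. An element of $B$ records Bob's decisions in the $k$ rounds where he has a
choice. For distinct $b, c \in B$, let $\delta(b,c)$ be the least $j$ with $b_j \neq c_j$. Using one variable $i_b$ for
each element of the finite set $B$, define
\begin{equation*}
  \psi_v(n_1, \ldots, n_k) = \exists (i_b)_{b \in B}\colon \bigwedge_{b \neq c} \diff(i_b, i_c, n_{\delta(b,c)}).
\end{equation*}

\begin{proposition}\label{prp:formula}
  Let $X$ be the subshift generated by $\bx$. Let $n_1 < \dots < n_k$, and let $\by$ have the value $v_j$ at position
  $n_j$ for each $j$ and the value $0$ elsewhere. Then $\by \in W(X)$ if and only if $\psi_v(n_1, \ldots, n_k)$ holds.
\end{proposition}
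\begin{proof}
  Fix a winning strategy for Alice, and number the letters of each offer from $0$. Let $\bz_b \in X$ be the outcome
  when Bob takes letter number $b_j$ in round $n_j$ for each $j$. For $b \neq c$, the words $\bz_b$ and $\bz_c$ first
  differ at position $n_{\delta(b,c)}$. So $\psi_v$ is satisfied by letting $i_b$ be a position where $\bz_b[0, n_k]$
  occurs in $\bx$.

  Conversely, suppose that the positions $i_b$ satisfy $\psi_v$, and let $\bz_b$ be the suffix of $\bx$ starting at
  $i_b$. In round $n$, Alice offers the letters $\bz_c[n]$ for all $c$ such that $\bz_c$ begins with the word built so
  far. This word then always remains a prefix of some $\bz_b$, and the indices $c$ in question are those with
  $c_j = b_j$ whenever $n_j < n$. Two such indices give different letters exactly when $n = n_j$ for some $j$ and they
  differ in coordinate $j$. Thus Alice offers $\by[n] + 1$ letters, as the rules require. Since $B$ is finite, the
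  outcome is one of the words $\bz_b$, and these belong to $X$.
\end{proof}

\begin{corollary}\label{cor:weak}
  If $\cS$ is an addable ANS and $X$ is generated by an $\cS$-automatic word, then $W(X)$ is weakly $\cS$-codable.
\end{corollary}
\begin{proof}
  By Proposition~\ref{prp:formula}, the vectors $\nu(\by)$ with $\by \in W(X)$ and $\sum \by = d$ are obtained by
  choosing one of the finitely many tuples $v$ with sum $d$, choosing $n_1 < \dots < n_k$ that satisfy $\psi_v$, and
  repeating each $n_j$ exactly $v_j$ times. This is a first-order description, so Proposition~\ref{prp:logic} applies.
\end{proof}

\section{\texorpdfstring{$\cS$}{S}-codable Winning Shifts}\label{sec:codable}
It remains to bound the coding dimension. Automata play no part in this.

\begin{lemma}\label{lem:special}
  If $\rho(n) \leq Cn$ for all $n \geq 1$, then $\bx$ has at most $12C^2$ right special factors of each length.
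\end{lemma}
\begin{proof}
  Let $s(m)$ be the number of right special factors of length $m$. Clearly $s(0) \leq 1$, so fix $n \geq 1$. Every
  factor extends to the right, so $s(m) \leq \rho(m+1) - \rho(m)$. The sum of $s(m)$ over $n/2 \leq m \leq n$ is
  therefore at most $\rho(n+1) \leq C(n+1)$. This sum has at least $(n+1)/2$ terms, so we can fix $m$ in this range
  with $s(m) \leq 2C$. Suffixes of right special factors are right special. Hence it suffices to fix a word $u$ of
  length $m$ and to show that the set $R$ of right special factors of length $n$ ending in $u$ has at most $6C$
  elements.

  Put $h = \lfloor n/4 \rfloor$, so that $2h \leq m$. Call an occurrence of $u$ at position $i$ \emph{final} if $u$
  occurs at none of the positions $i+1, \ldots, i+h$. All nonfinal occurrences are followed by the same letter. Indeed,
  if $u$ occurs at $i$ and at $i + p$ with $1 \leq p \leq h$, then $p$ is a period of $u$ and $\bx[i+m] = u[m-p]$; and
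  any two periods $p, q \leq h$ of $u$ satisfy
  \begin{equation*}
    u[m-p] = u[m-p-q] = u[m-q].
  \end{equation*}
  Each $w \in R$ is followed by two different letters, so it has an occurrence in which its suffix $u$ is final. Fix
  one such occurrence for each $w$.

  Prepend $h$ arbitrary letters to $\bx$; this creates at most $h$ new factors of each length. For $w \in R$ and
  $0 \leq t \leq h$, extend the fixed occurrence of $w$ by $t$ letters to the left and $h - t$ letters to the right. In
  the resulting word of length $n + h$, the rightmost occurrence of $u$ is the suffix of $w$, because that occurrence
  is final. The resulting word thus determines $t$, and with it $w$. Using $n \leq 4h + 3$, we obtain
  \begin{equation*}
    |R|(h+1) \leq \rho(n+h) + h \leq C(5h+3) + h \leq 6C(h+1). \qedhere
  \end{equation*}
\end{proof}

The displayed computation with two periods is the usual first step towards the theorem of Fine and Wilf \cite{FW}. The
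passage from strategies to right special factors in the next proof is as in \cite[Prop.~6.1]{PS}.

\begin{proposition}\label{prp:dimension}
  If $X$ is generated by $\bx$ and $\rho(n) \leq Cn$ for all $n \geq 1$, then $W(X)$ has coding dimension at most
  $13C^2$.
\end{proposition}
\begin{proof}
  Fix a winning strategy for $\by \in W(X)$ and a position $n$ with $\by[n] > 0$. Against this strategy, Bob can spell
  $\prod_{j < n} (\by[j] + 1)$ different words in the first $n$ rounds. Each of them is a right special factor of
  $\bx$, because Alice next offers at least two letters and every play ends up in $X$. Moreover,
  $\by[n] < \rho(1) \leq C$. By Lemma~\ref{lem:special},
  \begin{equation*}
    \sum_{j \leq n} \by[j] \leq \prod_{j < n} (\by[j] + 1) + \by[n] \leq 12C^2 + C \leq 13C^2.
  \end{equation*}
  This holds for every $n$ with $\by[n] > 0$, so $\sum \by \leq 13C^2$.
\end{proof}

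Corollary~\ref{cor:weak} and Proposition~\ref{prp:dimension} are the two halves of the theorem we set out to prove.

\begin{theorem}[Peltomäki and Salo]\label{thm:main}
  Let $\bx$ be a word of sublinear factor complexity that is $\cS$-automatic for an addable ANS $\cS$. Then the winning
  shift of the subshift generated by $\bx$ is $\cS$-codable. \qed
\end{theorem}

\begin{remark}
  Like the original proof, this one is effective. Given automata for addition and for $\bx$, we construct the automata
  of Corollary~\ref{cor:weak} for $d = 1, 2, \ldots$ and stop at the first one that accepts nothing. No larger sum
  occurs in $W(X)$, since Alice still wins when entries of the choice sequence are decreased.
\end{remark}

\section{Addability and Factor Complexity}\label{sec:complexity}
Peltomäki and Salo ask whether the winning shift of an $\cS$-automatic word can have unbounded sums when $\cS$ is
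addable \cite[Question~10.1]{PS}. We show that it cannot. The first half of the next proof follows the proof by
Charlier, Rampersad, and Shallit \cite[Sect.~10]{CRS} of Cobham's linear bound for $k$-automatic words. Length
estimates of this kind are also standard for automatic structures \cite{KN}.

\begin{proposition}\label{prp:linear}
  If $\cS$ is an addable ANS, then every $\cS$-automatic word $\bx$ has sublinear factor complexity.
\end{proposition}
\begin{proof}
  Write $\ell(n) = |\rep(n)|$, and for an integer $k$, let $N(k)$ count the words of length at most $k$ in $L$. Let $P$
  be the set of pairs $(i, n)$ such that $i \leq n$ or the factor of length $n$ at position $i$ has no earlier
  occurrence in $\bx$. By Proposition~\ref{prp:logic}, some deterministic automaton, say with $c$ states, accepts
  $\rep(P)$. We claim that $\ell(i) \leq \ell(n) + c$ for all $(i, n) \in P$. Otherwise a state repeats while the
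  second component is still reading $\#$, and pumping gives infinitely many $i'$ with $(i', n) \in P$. This is
  impossible, as there are at most $n + 1 + \rho(n)$ of them. It follows that
  \begin{equation*}
    \rho(n) \leq N(\ell(n) + c) \quad \text{and} \quad N(\ell(n) - c - 1) \leq n.
  \end{equation*}
  The first inequality counts first occurrences. The second holds because $i \geq n$ implies $(n, i) \in P$ and hence
  $\ell(i) \geq \ell(n) - c$.

  Let $L$ be accepted by a deterministic automaton with $q$ states over an alphabet $\Sigma$, and put $r = 2c + q$.
  Consider $w \in L$ with $r \leq |w| \leq \ell(n) + c$, and write $w = w'z$ with $|z| = r$. A shortest word $z'$ with
  $w'z' \in L$ satisfies $|z'| < q$, so $|w'z'| \leq \ell(n) - c - 1$. There are thus at most $n$ possibilities for
  $w'z'$. The word $w$ is determined by $w'z'$, $|z'|$, and $z$, and we conclude that
  \begin{equation*}
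    \rho(n) \leq N(\ell(n) + c) \leq N(r) + q |\Sigma|^r n. \qedhere
  \end{equation*}
\end{proof}

\begin{corollary}
  If $\cS$ is an addable ANS and $X$ is generated by an $\cS$-automatic word, then $W(X)$ is $\cS$-codable.
\end{corollary}
\begin{proof}
  Combine Proposition~\ref{prp:linear} with Theorem~\ref{thm:main}.
\end{proof}

In particular, the result for Pisot numeration systems \cite[Cor.~6.3]{PS} follows from their addability alone, without
the complexity bound for Parry-automatic words from \cite{MPR}.

\section{Open Problems}
The constants above were chosen to keep the proofs short. We do not know whether the square in Lemma~\ref{lem:special}
is needed.

\begin{question}
  Among the words with $\rho(n) \leq Cn$ for all $n \geq 1$, how fast does the largest possible number of right special
  factors of a common length grow with $C$?
\end{question}

\end{document}
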